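# Pricing Reusable Resources: The Power of Counting Stock

Claude

*Autonomous unpublished manuscript*

**Abstract.** A firm rents out $c$ identical units to Poisson demand, and usage durations follow a general distribution. Balseiro, Ma, and Zhang determined, up to logarithmic factors, the performance loss of the best pricing policy that looks only at the stock level. We determine the loss of the best policy of any kind. For every concave reward function that gives capacity a positive shadow price, and every duration distribution, the optimal loss is within a constant factor of an explicit quantity, and a stock-dependent policy attains this order. We also find the leading constant when the reward function has power-law curvature and durations have no atoms, and when the reward function is locally linear and durations have a density. In both cases the best stock-dependent policy has $1+o(1)$ times the optimal loss. This can fail for deterministic durations. Finally, we find the exact order of the loss with $k$ prices, which involves a $(k-1)$-fold iterated logarithm.

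**Keywords:** reusable resources; dynamic pricing; loss systems; lower bounds; asymptotic analysis

## 1. Introduction

Hotels, rental fleets and cloud providers get their inventory back. Unless usage durations are exponential, a provider who records how long each unit has been out can forecast returns and price accordingly. The resulting dynamic program has a huge state space.

Balseiro, Ma, and Zhang (2023), henceforth BMZ, proposed ignoring these forecasts and pricing on the stock level alone. They showed that two prices give a loss of $\tilde O(c^{1/(1+\alpha)})$ against the fluid relaxation, where $\alpha$ measures the curvature of the reward function. They also showed that every stock-dependent policy loses $\Omega(c^{1/(1+\alpha)})$. This lower bound uses a formula for the steady state that is unavailable once the policy tracks the units in service. We therefore ask:

*How much does a provider give up by pricing on the stock level alone?*

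**Model and Performance Metric.** We keep the model of BMZ and their metric, the gap between the fluid relaxation and the long-run average reward. Our lower bounds apply to all non-anticipating policies.

**Overview of Analysis.** We use two arguments that need no steady-state formula. The first is a stress test. We change the probability measure so that demand surges just before a given time. The stock must remain nonnegative under the new measure, so the policy must either hold spare stock or often pay for large price changes. The second argument gives sharp constants. Over a short window, the change in stock splits into a forecastable part and fresh noise. Conditioning on the noise removes the forecastable part and, by convexity, does not raise the cost.

**Performance Loss Results.** Theorem 1 gives the order of the optimal loss, with no logarithmic gap and no curvature assumption. Theorems 2 and 3 give the leading constant in the power-law and locally linear cases. For example, suppose the reward function $g$ has $g'(x^*)>0>g''(x^*)$ at the fluid solution $x^*$, and durations have mean $d$ and no atoms. Then the optimal loss over all policies is
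$$
(1+o(1))\,\frac{2.338\ldots}{d}\,\Big(2\,g'(x^*)^2\,|g''(x^*)|\,x^*c\Big)^{1/3},
$$
and a stock-dependent policy attains it. Proposition 2 shows that atoms cannot be allowed.

**The Limits of Few Prices.** Theorem 4 shows that for $1<\alpha<\infty$ no fixed number of prices attains the optimal order, and it gives the exact penalty.

**Organization of the Paper.** Section 2 reviews earlier work, and Section 3 states the model. Section 4 gives a tool for building stock-dependent policies. Section 5 contains the main results, and Section 6 lists open questions. Three proofs appear in the appendices.

## 2. Literature Review

**Reusable Resources in Steady State.** Levi and Radovanović (2010) and Besbes, Elmachtoub, and Sun (2019) prove guarantees for static policies. The closest work is BMZ, from which we take the model, the policy class and the use of the insensitivity theorem of Brumelle (1978).

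For finitely many customer types and exponential durations, Morrison (2010) studies the asymptotics of optimal trunk reservation, and Xie, Gurvich, and Küçükyavuz (2025) prove that the optimal loss is $\Theta(\log c)$. Bray (2026) shows that a short lookahead into future arrivals and departures makes this loss bounded. Theorem 1 shows that knowing the departure times of the customers in service does not suffice for this.

**Pricing in Queues.** Kim and Randhawa (2018) identified the $n^{1/3}$ loss scale in a single-server queue of size $n$, together with a two-price policy with loss $O((n\log n)^{1/3})$. Their drift control problem is of the same kind as our limit problem.

Qu and Varma (2026) remove this logarithm with a fully dynamic policy and prove that two arrival rates cannot remove it. They also obtain the logarithmic order in the locally linear case. Their lower bound views the loss as a divergence between the stationary law and its shift, a form that also appears in our Lemma 2. These results concern birth-and-death chains, and they anticipate the orders that we obtain for stock-dependent policies in the smooth and linear cases. Our contributions are the bounds against all policies under general durations, the formula for arbitrary concave rewards, the leading constants in this generality, and the hierarchy beyond two prices.

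**Tools.** Lower bounds by change of measure are familiar from Lai and Robbins (1985). We use the compensation, Girsanov and entropy formulas for point processes (Brémaud 1981). Appendix C uses the block method of Mogul'skii (1974) and the determinants of Karlin and McGregor (1959).

## 3. Problem Formulation

### 3.1. Admission Control Model

There are $c$ units, all initially free. Customers arrive as a Poisson process of rate $\lambda$. Each has an independent quantile $\chi\sim\mathrm{Unif}[0,1]$ and an independent duration $D\sim G$, where $G(0)=0$ and $G$ has mean $d<\infty$. Write $\bar G=1-G$, and let $S_t$ be the number of free units.

Let $\mathcal F_t$ contain the arrivals, quantiles and departures up to time $t$, along with any private randomization. A *policy* is an $\mathcal F$-predictable process $x_t\in[0,1]$ that vanishes when $S_{t-}=0$. An arriving customer is admitted if $\chi\le x_t$. Reward accrues at rate $\lambda g(x_t)$, where $g$ is continuous, concave and nondecreasing with $g(0)=0$. As in BMZ, a "price" means an admission probability.

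Let $\mathcal H_t$ also contain the durations of all customers who have arrived by time $t$. An $\mathcal H$-predictable policy is called *informed*. Such a policy knows when every busy unit will return.

### 3.2. Asymptotic Regime

We fix $g$, $G$ and $x^*=c/(\lambda d)\in(0,1)$, and let $c$ grow. As in the main upper bound of BMZ, we assume that $g$ has a supergradient $r>0$ at $x^*$, and we fix one. We choose the time unit so that $d=1$.

### 3.3. Performance Metrics

The performance loss of a policy is
$$
L=\lambda g(x^*)-\liminf_{T\to\infty}\frac1T\,\mathbb E\int_0^T\lambda g(x_t)\,dt .
$$
We work with $\mathcal L=L/r$. In the original time units, $L=(r/d)\mathcal L$. Let $\mathcal L^{\rm OPT}$ be the infimum of $\mathcal L$ over all policies.

Put $\xi_t=x_t/x^*-1\in[-1,\bar\xi]$, where $\bar\xi=1/x^*-1$, and set $\xi_t=-1$ for $t<0$. Admissions occur at rate $c(1+\xi_t)$. Define
$$
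H(\xi)=\frac{g(x^*)+rx^*\xi-g(x^*(1+\xi))}{rx^*},\qquad b=H(-1).
$$
The function $H$ is continuous, convex and nonnegative, and $H(0)=0$.

Fix a free ultrafilter on $\mathbb N$. For a bounded process $Y$, let $\langle Y\rangle$ be the limit of $T^{-1}\int_0^T\mathbb EY_t\,dt$ along it. This average is linear, monotone and invariant under time shifts. It satisfies $\langle K*Y\rangle=\langle Y\rangle\int K$ for $K\in L^1(\mathbb R)$.

We use the *compensation formula* repeatedly. Suppose $\varphi(s,\chi,D)$ is bounded and $\mathcal H$-predictable. Over any bounded time interval, the sum of $\varphi$ over arrivals minus $\lambda\int\mathbb E_{\chi,D}\varphi\,ds$ has mean zero and second moment $\lambda\,\mathbb E\int\mathbb E_{\chi,D}\varphi^2\,ds$.

**Lemma 1.** *Every informed policy satisfies*
$$
\langle S\rangle=-c\langle\xi\rangle\ge x^*/2,\qquad \mathcal L\ge\langle S\rangle+c\langle H(\xi)\rangle .
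$$
*The last inequality is an equality when the average reward converges.*

*Proof.* Compensation gives $c-\mathbb ES_t=c\int_0^\infty\bar G(a)\,\mathbb E(1+\xi_{t-a})\,da$, and averaging gives the identity. Since $x_t\le S_{t-}$, we have $c-\langle S\rangle\le\lambda\langle S\rangle$. Hence $\langle S\rangle\ge c/(1+\lambda)\ge x^*/2$. Finally, $\lambda g(x^*)-\lambda g(x_t)=rc\,(H(\xi_t)-\xi_t)$. ∎

## 4. Stock-Dependent Policies and a Relaxation

A *stock-dependent* policy uses an admission probability $x_j$ whenever $j$ units are free. Let $\mathcal L^{\rm SD}$ be the infimum of $\mathcal L$ over these policies.

**Proposition 1 (Brumelle 1978, Theorem 3; BMZ, Proposition 1).** *Under a stock-dependent policy, the long-run distribution $\pi$ of the stock solves $\pi_j\lambda x_j=(c-j+1)\pi_{j-1}$ for $1\le j\le c$.*

Thus $\mathcal L^{\rm SD}$ does not depend on $G$. The next lemma lets us ignore the factor $c-j+1$.

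**Lemma 2.** *Let $q$ be a positive probability vector on $\{0,1,\dots\}$ with mean $M$. Put $q_{-1}=0$, and suppose that $\xi_j:=q_{j-1}/q_j-1\le\bar\xi$ for all $j$. The policy $x_j=x^*(1+\xi_j)$ satisfies*
$$
\mathcal L\le\frac{M+c\sum_jq_jH(\xi_j)}{\mathcal Z},\qquad\text{where }\ \mathcal Z=\sum_jq_je_j,\quad e_j=\prod_{0\le i<j}(1-i/c)^+ .
$$
*As $c\to\infty$, $\mathcal Z$ is bounded away from zero if $M=O(\sqrt c)$, and $\mathcal Z\to1$ if $M=o(\sqrt c)$.*

*Proof.* Proposition 1 gives $\pi_j=q_je_j/\mathcal Z$, so the bound follows from Lemma 1. For $j\le c/2$ we have $e_j\ge e^{-j^2/c}$. By Markov's inequality, $\mathcal Z\ge(1-1/w)e^{-w^2M^2/c}$ whenever $1<w\le c/(2M)$. ∎

## 5. Main Results

Table 1 compares our results with those of BMZ. We write $\asymp$ for equality up to constant factors and $\sim$ for a ratio tending to one.

| Shape of $g$ at $x^*$ | BMZ: upper bound | BMZ: lower bound, stock-dependent | All policies, every $G$ | Leading constant, all policies |
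|---|---|---|---|---|
| Kink | $O(\sqrt c)$ | $\Omega(\sqrt c)$ | $\Theta(\sqrt c)$ | open |
| Power $\alpha\in(1,\infty)$ | $\tilde O(c^{1/(1+\alpha)})$ | $\Omega(c^{1/(1+\alpha)})$ | $\Theta(c^{1/(1+\alpha)})$ | Theorem 2 (no atoms) |
| Linear, $b>0$ | $O(\log^2c)$ | $\Omega(\log c)$ | $\Theta(\log c)$ | Theorem 3 (density) |
| Arbitrary | no matching bounds | no matching bounds | $\Theta(\Phi(c))$ | open |

*Table 1. Performance loss.*

### 5.1. The Order of the Optimal Performance Loss

For $z>0$, the largest deviations from $x^*$ that cost at most $z$ are
$$
\theta_+(z)=\max\{\theta\in[0,\bar\xi]:H(\theta)\le z\},\qquad
\theta_-(z)=\max\{\theta\in[0,1]:H(-\theta)\le z\}.
$$
Both functions are positive, concave and nondecreasing. Let
$$
I(z)=\int_{\min(z,b)}^b\frac{dw}{w\,\theta_-(w)},
$$
and let $\Phi=\Phi(c)$ be the unique positive solution of
$$
\Phi=\frac1{\theta_+(\Phi/c)}+I(\Phi/c). \tag{1}
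$$

**Theorem 1.** *There is a constant $C$, depending only on $g$, $x^*$ and $r$, such that for every $c\ge1$ and every $G$,*
$$
\Phi(c)/C\le\mathcal L^{\rm OPT}\le\mathcal L^{\rm SD}\le C\,\Phi(c).
$$
*The lower bound also holds for informed policies.*

**Implications of Theorem 1.** Tracking the units in service saves at most a constant factor, uniformly over duration distributions. Solving (1) gives the following cases.

1. If $H(\xi)\asymp|\xi|^\alpha$ with $1\le\alpha<\infty$, then $\Phi\asymp c^{1/(1+\alpha)}$. If the exponents on the two sides of $x^*$ differ, the smaller one applies.
2. If $g$ is linear near $x^*$, then $\Phi\asymp\log c$ when $b>0$, and $\Phi\asymp1$ when $b=0$.
3. Intermediate rates also occur. If $H(\xi)=\exp(-|\xi|^{-\gamma})$ near zero, then $\Phi\asymp(\log c)^{1+1/\gamma}$.

### 5.2. Proof of Theorem 1

Put $z_0=\Phi/c$. We have $H(\theta)\le\theta$ and $H(-\theta)\le b\theta$ for $\theta\ge0$. The right side of (1) is therefore at most $1/\bar\xi+(1+b)/z_0$, so
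$$
1/\bar\xi\le\Phi=O(\sqrt c). \tag{2}
$$
Concavity gives $\theta_-(2z)\le2\theta_-(z)$, and hence
$$
\int_z^{2z}\frac{dw}{w\,\theta_-(w)}\ge\frac1{3\theta_-(z)}. \tag{3}
$$

**Step 1. A stock-dependent policy.** Let $z_i=2^iz_0$, and let $m$ be the number of indices $i\ge0$ with $z_i\le b/2$. Put $n_i=\lceil2/\theta_-(z_i)\rceil$ and $J=\sum_{i<m}n_i$. Divide the levels $J,J-1,\dots,1$, in this order, into blocks of sizes $n_0,\dots,n_{m-1}$. Set $\xi_j=-\theta_-(z_i)$ on block $i$, and $\xi_j=\theta_+(z_0)$ for $j>J$. These values determine a vector $q$ as in Lemma 2.

Crossing a block downward multiplies $q_j$ by at most $e^{-2}$. Block $0$ has mass at least $(1-e^{-2})q_J/\theta_-(z_0)$, so $q_J/\theta_-(z_0)\le2$. Block $i$ therefore has mass at most $2e^{-2i}$. Also $bq_0\le b2^{-m}\le2z_0$. It follows that
$$
c\sum_jq_jH(\xi_j)\le cz_0\Big(3+2\sum_{i\ge0}2^ie^{-2i}\Big)=O(\Phi).
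$$
By (3), $J\le9I(z_0)$. Thus $M\le J+1/\theta_+(z_0)\le9\Phi$. Lemma 2 and (2) give the upper bound for large $c$. For bounded $c$, it suffices to reject everyone.

**Step 2. The stress test.** The following lemma is proved in Appendix A. We write $\xi^-=\max(-\xi,0)$ and $\xi^+=\max(\xi,0)$.

**Lemma 3.** *Fix an informed policy with loss $\mathcal L$.*

*(a) Let $\bar\theta<1$, $A=6/(1-\bar\theta)$ and $v_0\le1/2$. Let $\theta:[0,v_0]\to(0,\bar\theta]$ and $z:[0,v_0]\to(0,\infty)$ be continuous, and put $y(v)=\lambda A^2\int_0^v\theta^2$. Suppose that, for all $t$ and $v$,*
$$
(\xi_t^--\theta(v))^+\le\frac{\theta(v)H(\xi_t)}{z(v)}\qquad\text{and}\qquad 2(1+A)^2e^{y(v)}\mathcal L\le cz(v).
$$
*Then $\mathcal L\ge c\int_0^{v_0}\theta(v)\,dv$.*

*(b) Let $0<\theta\le1/12$ and $z>0$. Suppose that $(\xi_t-\theta)^+\le\theta H(\xi_t)/z$ for all $t$, and that $2e\mathcal L\le cz$. Then $2e\mathcal L\ge\min\{c\theta/2,\ x^*/(36\theta)\}$.*

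The first hypothesis of each part holds automatically when $\theta=\theta_\pm(z)$, with the appropriate sign. Indeed, if $\xi^\pm>\theta_\pm(z)$, then $H(\pm\theta_\pm(z))=z$, and convexity gives $H(\xi)\ge z|\xi|/\theta_\pm(z)$.

**Step 3. The lower bound.** Take $\bar\theta=\theta_-(b/2)<1$ if $b>0$, and $\bar\theta=0$ otherwise. Since $\mathcal L\ge x^*/2$, we may assume that $\Phi$ exceeds any given constant. Then $z_0$ is small by (2). We may also assume $2(1+A)^2\mathcal L\le\Phi$, since otherwise we are done. One of the two terms in (1) is at least $\Phi/2$.

Suppose it is the first term, so that $1/\Phi\le\theta_+(z_0)\le2/\Phi$. Lemma 3(b) with $z=z_0$ gives $2e\mathcal L\ge\min\{c/(2\Phi),\,x^*\Phi/72\}$. This is $\Omega(\Phi)$ by (2).

Suppose it is the second term. Then $b>0$, and we may assume that $z_0\le b/4$ and $I(z_0)-I(b/2)\ge\Phi/4$. Solve
$$
z'(v)=\lambda A^2z(v)\,\theta_-(z(v))^2,\qquad z(0)=z_0,
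$$
and stop at the first $v_0$ with $z(v_0)=b/2$ or $v_0=1/2$. Set $\theta(v)=\theta_-(z(v))$. Then $z(v)=z_0e^{y(v)}$, so Lemma 3(a) applies. If $z(v_0)=b/2$, then
$$
\mathcal L\ge c\int_0^{v_0}\theta\,dv=\frac{x^*}{A^2}\big(I(z_0)-I(b/2)\big)\ge\frac{x^*\Phi}{4A^2}.
$$
Otherwise $v_0=1/2$, and (3) gives $\mathcal L\ge c\theta_-(z_0)/2\ge c/(6\Phi)=\Omega(\Phi)$. ∎

### 5.3. The Leading Constant

For $1<\alpha<\infty$, define
$$
\Lambda_\alpha=\inf\Big\{\int_0^\infty\big(\alpha^\alpha|\psi'|^\alpha+x\psi^\alpha\big)\,dx:\ \psi\in W_0^{1,\alpha}(0,\infty),\ \psi\ge0,\ \int_0^\infty\psi^\alpha=1\Big\}.
$$
For $\alpha=2$, this is the lowest Dirichlet eigenvalue of $-4\psi''+x\psi$ on the half-line. The eigenfunction is $\mathrm{Ai}(4^{-1/3}x+a_1)$, where $a_1=-2.338\ldots$ is the first zero of the Airy function. Hence $\Lambda_2=4^{1/3}|a_1|$.

**Theorem 2.** *Suppose $H(\xi)=(\kappa+o(1))|\xi|^\alpha$ as $\xi\to0$, where $\kappa>0$ and $1<\alpha<\infty$. Put $\ell=(\kappa c)^{1/(1+\alpha)}$.*

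*(a) If $G$ has no atoms, then $\mathcal L^{\rm OPT}\sim\mathcal L^{\rm SD}\sim\Lambda_\alpha\ell$.*

*(b) For every $G$, we have $\mathcal L^{\rm SD}\sim\Lambda_\alpha\ell$ and $\liminf\mathcal L^{\rm OPT}/\mathcal L^{\rm SD}\ge2^{-\alpha/(1+\alpha)}$. The latter bound also holds for informed policies.*

**Theorem 3.** *Suppose $x^*$ is interior to a maximal interval $[x_L,x_H]$ on which $g$ is linear, and $x_L>0$. For every $G$, a two-price stock-dependent policy has*
$$
\mathcal L\le\frac{\log c}{\log(x^*/x_L)}+O(1).
$$
*If $G$ has a density, then $\mathcal L^{\rm OPT}\sim\log c/\log(x^*/x_L)$.*

**Proposition 2.** *Let $g(x)=x-x\log x$, which is the welfare under exponentially distributed valuations. If durations are deterministic, then*
$$
\limsup_{c\to\infty}\frac{\mathcal L^{\rm OPT}}{\mathcal L^{\rm SD}}\le\frac{3(\pi^2/6)^{1/3}}{2|a_1|}<0.76 .
$$

Theorem 3 is proved in Appendix B, and Proposition 2 in Appendix C.

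**Implications.** If $g''(x^*)<0$, then $\alpha=2$ and $\kappa=|g''(x^*)|x^*/(2r)$, which gives the formula in the Introduction. In this case, tracking the units in service saves a vanishing fraction of the loss when $G$ has no atoms. It can save more than 24% when durations are deterministic, and asymptotically it never saves more than 38%.

### 5.4. Proof of Theorem 2

The function $H$ is positive away from zero on a compact domain. Hence there are positive constants with
$$
\kappa_0|\xi|^\alpha\le H(\xi)\le\kappa_1|\xi|^\alpha\qquad\text{for all }\xi\in[-1,\bar\xi]. \tag{4}
$$
The convex functions $H_c(u)=cH(u/\ell)/\ell$ converge to $|u|^\alpha$ locally uniformly.

We will need the probability that a busy unit of age $a$ returns within time $h$. Define
$$
K_h(a)=G(a+h)-G(a),\qquad p_h(a)=K_h(a)/\bar G(a)\qquad(a\ge0),
$$
with $0/0=0$. Note that $\int_a^\infty K_h=\int_a^{a+h}\bar G\le h$.

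**Lemma 4.** *If $G$ has no atoms, then $\int_0^\infty\bar G\,p_h^2=o(h)$ as $h\to0$.*

*Proof.* The integral equals $\int K_hp_h$. Choose $a$ with $\bar G(a)=\varepsilon$. The range $[a,\infty)$ contributes at most $\varepsilon h$. The range $[0,a]$ contributes at most $h\sup K_h/\varepsilon$, which is $o(h)$ because $G$ is uniformly continuous. ∎

**Step 1. Upper bound.** Consider functions $\psi=\psi_0+\varepsilon xe^{-x}$, where $\varepsilon>0$, $0\le\psi_0\in C_c^\infty(0,\infty)$ and $\int\psi^\alpha=1$. By density, their objective values come arbitrarily close to $\Lambda_\alpha$. Apply Lemma 2 with $q_j\propto\psi((j+1)/\ell)^\alpha$.

Since $\psi'/\psi$ is bounded below, $\xi_j\le O(1/\ell)$, so the policy is feasible for large $c$. When $j/\ell\to x>0$, we have $\ell\xi_j\to-\alpha\psi'(x)/\psi(x)$. By (4),
$$
\psi((j+1)/\ell)^\alpha H_c(\ell\xi_j)\le C\,\ell^\alpha\big|\psi((j+1)/\ell)-\psi(j/\ell)\big|^\alpha\le C'e^{-j/(2\ell)}.
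$$
Dominated convergence gives $\limsup\mathcal L/\ell\le\int(\alpha^\alpha|\psi'|^\alpha+x\psi^\alpha)$. Hence $\limsup\mathcal L^{\rm SD}/\ell\le\Lambda_\alpha$.

**Step 2. The stock over a short window.** Take policies along a sequence $c\to\infty$ with $\mathcal L/\ell\to\Lambda<\infty$. Put $u_t=\ell\xi_t$ and $\tau=\ell^2/c$, so that $\tau\to0$. By Lemma 1, we can pass to a subsequence on which
$$
\langle S\rangle/\ell\to\Lambda',\qquad\langle H_c(u)\rangle\to\Lambda'',\qquad\Lambda'+\Lambda''\le\Lambda .
$$
Lemma 1 and (4) also give $\langle u\rangle\to0$ and $\langle|u|^\alpha\rangle=O(1)$.

Fix $\eta\in(0,1)$, and put $n=\lceil\eta^{-2}\rceil$ and $h=\eta\tau$. Let $t_0$ be uniform on $[0,T_c]$ and independent of the system. Choose $T_c$ so that each of the finitely many expectations used below is within $o(1)$ of the corresponding long-run average. For $i\le n$, put
$$
t_i=t_0+ih,\qquad X_i=S_{t_i}/\ell,\qquad U_i=\frac1\tau\int_{t_{i-1}}^{t_i}u_t\,dt,\qquad\mu_i=c\int_{(i-1)h}^{ih}\bar G .
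$$
In this step and the next, random error terms are measured in $L^1$ as $c\to\infty$.

We use three counts:

- $R_i$ is the number of customers admitted by $t_0$ who depart in $(t_{i-1},t_i]$.
- $B_i$ is the number of customers admitted in $(t_0,t_i]$ who are in service at $t_i$.
- $N_i$ is the number of arrivals in $(t_{i-1},t_i]$ with $\chi\le x^*$. It is Poisson with mean $\eta\ell^2$.

Then $S_{t_i}=S_{t_0}+\sum_{j\le i}R_j-B_i$. Put $\hat N_i=(N_i-\eta\ell^2)/\ell$ and $\hat R_i=(R_i-\mu_i)/\ell$.

Apply the compensation formula on $(t_0,t_i]$ to
$$
\varphi=\mathbf 1\{\chi\le x_s,\ s+D>t_i\}-\mathbf 1\{\chi\le x^*\}.
$$
The error has second moment at most $c\,\mathbb E\int_{t_0}^{t_i}(|\xi_s|+G(nh))\,ds=o(\ell^2)$. The compensator is $c\int_{t_0}^{t_i}[(1+\xi_s)\bar G(t_i-s)-1]\,ds$. Since $G(nh)\to0$, we obtain $B_i=\sum_{j\le i}(\mu_j+\ell\hat N_j+\ell U_j)+o(\ell)$. Therefore
$$
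X_i-X_{i-1}=\hat R_i-\hat N_i-U_i+o(1). \tag{5}
$$

**Step 3. Forecast and noise.** The compensation formula shows that $\hat R_i$ equals
$$
V_i=\frac1\tau\int_{-\infty}^{t_0}K_h(t_{i-1}-s)\,u_s\,ds
$$
plus a term with mean zero and bounded second moment. Since $\int K_h\le\eta\tau$, the variable $V_i$ is bounded in $L^\alpha$, and $\mathbb EV_i\to0$.

We claim that (5) can be written as
$$
X_i-X_{i-1}=Y_i+W_i-U_i+o(1) \tag{6}
$$
for a filtration $(\mathcal G_i)$ with the following properties.

- The variables $X_i$, $U_i$ and $W_i$ are $\mathcal G_i$-measurable.
- Every $Y_i$ is $\mathcal G_0$-measurable and uniformly integrable as $c\to\infty$, with $\mathbb EY_i\to0$.
- The conditional law of $W_i$ given $\mathcal G_{i-1}$ tends in probability to $N(0,\sigma^2\eta)$.

For arbitrary $G$ and informed policies, take $\mathcal G_i=\mathcal H_{t_i}$, $Y_i=\hat R_i$ and $W_i=-\hat N_i$. This proves the claim with $\sigma^2=1$.

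Now suppose $G$ has no atoms and the policy is $\mathcal F$-predictable. Take $\mathcal G_i=\mathcal F_{t_i}$. Given $\mathcal G_{i-1}$, the count $R_i$ is a sum of independent Bernoulli variables, independent of $N_i$. Their parameters are the values of $p_h$ at the ages of the relevant busy units. Let $m_i$ be the sum of these parameters.

The sum $m_i$ has the same compensator as $R_i$, namely $\mu_i+\ell V_i$. Its deviation from the compensator has second moment at most $\lambda\int\bar Gp_h^2$, which is $o(\ell^2)$ by Lemma 4. The same quantity bounds the expected sum of the squared parameters. Consequently,
$$
m_i=\mu_i+\ell V_i+o(\ell),\qquad \operatorname{Var}(R_i\mid\mathcal G_{i-1})=\eta\ell^2+o(\ell^2).
$$
Take $Y_i=V_i$ and $W_i=(R_i-m_i)/\ell-\hat N_i$. The central limit theorem proves the claim with $\sigma^2=2$.

**Step 4. Removing the forecast.** The variables in (6) are tight. Pass to a joint subsequential limit in law, and keep the same notation. In the limit, (6) has no error term, $X_i\ge0$ and $\mathbb EY_i=0$. Each $W_i$ has law $N(0,\sigma^2\eta)$ and is independent of
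$$
\big(X_0,\ Y_1,\dots,Y_n,\ (X_j,U_j,W_j)_{1\le j<i}\big).
$$
Jensen's inequality and Fatou's lemma give $\mathbb EX_i\le\Lambda'$ and $\mathbb E|U_i/\eta|^\alpha\le\Lambda''$.

Let $\bar X_i$ and $\bar U_i$ be the conditional expectations of $X_i$ and $U_i$ given $W=(W_1,\dots,W_n)$. By the independence just stated, they depend only on $W_1,\dots,W_i$, and $\mathbb E[Y_i\mid W]=0$. Thus
$$
\bar X_i=\bar X_{i-1}+W_i-\bar U_i\ge0,\qquad\mathbb E\bar X_i\le\Lambda',\qquad\mathbb E|\bar U_i/\eta|^\alpha\le\Lambda''. \tag{7}
$$
This is a controlled random walk that no longer involves $G$.

**Step 5. The stationary limit.** Let $\phi\in C_c^\infty(\mathbb R)$. Then
$$
\phi(x+w-u)-\phi(x+w)+u\phi'(x)=O\big(|u||w|+|u|^{\min(\alpha,2)}\big).
$$
By Hölder's inequality and (7), this error has expectation $o(\eta)$ as $\eta\to0$, uniformly in $i$. Hence
$$
\mathbb E\phi(\bar X_i)-\mathbb E\phi(\bar X_{i-1})=\mathbb E\Big[\tfrac{\sigma^2\eta}2\phi''(\bar X_{i-1})-\bar U_i\phi'(\bar X_{i-1})\Big]+o(\eta).
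$$
Sum over $i$, divide by $n\eta$, and let $\eta\to0$, so that $n\eta\to\infty$. For $i$ uniform on $\{1,\dots,n\}$, the pair $(\bar X_{i-1},\bar U_i/\eta)$ has a subsequential limit $(X,u)$. By Fatou's lemma and uniform integrability,
$$
X\ge0,\qquad\mathbb EX+\mathbb E|u|^\alpha\le\Lambda,\qquad\mathbb E\big[\tfrac{\sigma^2}2\phi''(X)-u\phi'(X)\big]=0\quad\text{for all }\phi .
$$

Let $P$ be the law of $X$, and put $\bar u(x)=\mathbb E[u\mid X=x]$. The last identity says that the distribution $\frac{\sigma^2}2P'+\bar uP$ is constant. It vanishes on $(-\infty,0)$, so it is zero.

Thus $P'$ is a finite measure, and $P$ has a density $f$. It follows that $f'=-2\bar uf/\sigma^2$ is integrable. So $f$ is absolutely continuous on $\mathbb R$, and $f(0)=0$.

Put $\psi=f^{1/\alpha}$. Differentiating $(f+\varepsilon)^{1/\alpha}$ and letting $\varepsilon\to0$ shows that $\psi\in W_0^{1,\alpha}(0,\infty)$ and
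$$
(\sigma^2/2)^\alpha\int\alpha^\alpha|\psi'|^\alpha\le\int|\bar u|^\alpha f\le\mathbb E|u|^\alpha .
$$
Rescaling $x$ in the definition of $\Lambda_\alpha$ now gives
$$
\Lambda\ge(\sigma^2/2)^{\alpha/(1+\alpha)}\Lambda_\alpha .
$$
The case $\sigma^2=2$, together with Step 1, proves (a). Since $\mathcal L^{\rm SD}$ does not depend on $G$, it also gives $\mathcal L^{\rm SD}\sim\Lambda_\alpha\ell$ for every $G$. The case $\sigma^2=1$ completes (b). ∎

### 5.5. On the Power of $k$ Prices

Let $\mathcal L^{(k)}$ be the infimum of $\mathcal L$ over policies whose admission probability takes at most $k$ fixed nonzero values. These policies may depend on the whole history. Write $\log_m$ and $\exp_m$ for the $m$-fold iterates, with $\log_0c=c$.

**Theorem 4.** *Suppose (4) holds with $1<\alpha<\infty$. For every fixed $k\ge2$ and every $G$,*
$$
\mathcal L^{(k)}\asymp c^{1/(1+\alpha)}\,(\log_{k-1}c)^{(\alpha-1)/(\alpha+1)}\qquad(c\to\infty).
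$$
*A stock-dependent threshold policy attains this order.*

**Implications of Theorem 4.** The logarithmic factor in the two-price bound of BMZ can be reduced but not removed. For $\alpha=2$, two prices lose $(c\log c)^{1/3}$ and three prices lose $(c\log\log c)^{1/3}$, up to constants.

### 5.6. Proof of Theorem 4

**Step 1. Upper bound.** Let $\beta$ be the claimed order. Put $n=\lceil\alpha\beta\rceil$ and $J=(k-1)n$. Set $\xi_j=1/\beta$ for $j>J$. On the $i$th block of $n$ levels, counting down from $J$, set $\xi_j=-\delta_i$, where
$$
\delta_i=(\log_{k-i}c)/\beta,\qquad 1\le i\le k-1 .
$$
The levels above $J$ have total mass $\beta q_J$, so $q_J\le1/\beta$. Crossing block $i$ downward multiplies $q_j$ by at most $(\log_{k-i-1}c)^{-\alpha}$. The mass of block $i$ is at most its top value of $q_j$ divided by $\delta_i$.

We can now bound the contributions to $c\sum_jq_jH(\xi_j)$. Block $1$ contributes at most $\kappa_1c\delta_1^{\alpha-1}/\beta=\kappa_1\beta$. Each later block contributes at most $\kappa_1c\beta^{-\alpha}\le\kappa_1\beta$, as do the levels above $J$. Level $0$ contributes at most $bc^{1-\alpha}$. Since $M\le J+\beta$, Lemma 2 gives $\mathcal L=O(\beta)$.

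**Step 2. Lower bound.** Fix a $k$-price policy, and now let $\beta$ denote its loss $\mathcal L$. Theorem 1 gives
$$
B:=(\beta^{1+\alpha}/c)^{1/(\alpha-1)}=\Omega(1).
$$
We must show that $B=\Omega(\log_{k-1}c)$. We may assume $\beta\le\sqrt c/2$. If $\xi_t$ is never positive, Lemma 3(b) with $\theta=c^{-1/2}$ and large $z$ gives $\beta=\Omega(\sqrt c)$. So we may also assume that at most $k-1$ values of $\xi_t$ lie in $(-1,0)$.

Let $\theta_0=1/\beta$. While $\theta_i\le1/2$, let $\theta_{i+1}$ be the smallest number above $\theta_i$ such that $-\theta_{i+1}$ is either $-1$ or a value used by the policy. Then $\theta_i>1/2$ for some $i\le k$.

For each $\theta_i\le1/2$, consider Lemma 3(a) with $\bar\theta=1/2$ and the constants
$$
\theta=\theta_i,\qquad z=\kappa_0\theta_i\theta_{i+1}^{\alpha-1},\qquad v_0=\frac{2\beta}{c\theta_i}\le\frac12 .
$$
Its first hypothesis holds by (4). Its conclusion, $\beta\ge2\beta$, is false. Its second hypothesis must therefore fail, which gives
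$$
c\kappa_0\theta_i\theta_{i+1}^{\alpha-1}<338\,\beta\exp(288\beta\theta_i/x^*).
$$
Put $w_i=\beta\theta_i\ge1$. Then $w_0=1$ and $w_{i+1}\le CBe^{Cw_i}$ for a constant $C$. Since $B=\Omega(1)$, induction gives $w_i\le\exp_{i-1}(C_iB)$ for $i\ge1$ and constants $C_i$. Some $w_i$ with $i\le k$ exceeds $\beta/2=\Omega(c^{1/(1+\alpha)})$. Hence $B=\Omega(\log_{k-1}c)$. ∎

## 6. Conclusion

Whenever capacity has a positive shadow price, pricing on the stock level alone gives the optimal order of loss. Under the hypotheses of Theorems 2(a) and 3, it also gives the optimal leading constant.

Several questions remain open. We have not shown that every atom of $G$ improves the constant, or that the bound in Proposition 2 is exact. We have not found the constant when $g$ has a kink, when its curvature does not follow a power law, or when $g$ is locally linear and $G$ has no density. The case $g'(x^*)=0$ lies outside our assumptions.

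## Appendix A. Proof of Lemma 3

Choose $T$ with $\int_0^T\bar G=v_0$, and fix $t\ge T$. Reparametrize $s\in[t-T,t]$ by
$$
v=\int_{t-T}^s\bar G(t-s')\,ds'\in[0,v_0].
$$
This is a bijection because $v_0<1$. In this appendix, $\xi_v$ and $\mathcal H_v$ refer to the time corresponding to $v$.

Let $N_v$ count the customers admitted during the window, up to clock time $v$, who will still be in service at time $t$. Its $\mathcal H$-intensity is $c(1+\xi_v)\le\lambda$. Moreover, $S_t+N_{v_0}$ is measurable at the start of the window.

Let $\vartheta:[0,v_0]\to[-1/2,\infty)$ be deterministic and bounded, and put $y(v)=\lambda\int_0^v\vartheta^2$. Define $Z_0=1$ and
$$
dZ_v=Z_{v-}\,\vartheta(v)\,\mathbf 1_v\,\big(dN_v-c(1+\xi_v)\,dv\big),
$$
where $\mathbf 1_v=\mathbf 1\{v\le\varsigma\}$ and $\varsigma=\inf\{v:Z_v\ge2e^{y(v)}\}$. Then $Z$ is a positive martingale, and
$$
Z_v\le2(1+\sup\vartheta^+)\,e^{y(v)}. \tag{8}
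$$
Let $d\mathbb Q=Z_{v_0}\,d\mathbb P$. The drift of $Z^2$ is at most $Z^2y'$, so $Z^2e^{-y}$ is a $\mathbb P$-supermartingale. Therefore
$$
\mathbb Q(\varsigma\le v_0)=\mathbb E[Z_\varsigma;\varsigma\le v_0]\le\tfrac12\,\mathbb E\big[Z_\varsigma^2e^{-y(\varsigma)};\varsigma\le v_0\big]\le\tfrac12 .
$$
In particular, $\mathbb E_{\mathbb Q}\mathbf 1_v\ge1/2$.

The two measures agree at the start of the window. By Girsanov's theorem, $N$ has $\mathbb Q$-intensity $c(1+\xi_v)(1+\vartheta\mathbf 1_v)$. Hence
$$
\mathbb ES_t-\mathbb E_{\mathbb Q}S_t=c\int_0^{v_0}\Big(\mathbb E_{\mathbb Q}\big[(1+\xi_v)(1+\vartheta\mathbf 1_v)\big]-1-\mathbb E\xi_v\Big)dv. \tag{9}
$$

*Part (a).* Take $\vartheta=A\theta$. We have
$$
(1+\xi_v)(1+A\theta\mathbf 1_v)\ge(1-\theta)(1+A\theta\mathbf 1_v)-(1+A)(\xi_v^--\theta)^+ .
$$
By (8) and the first hypothesis, the $\mathbb Q$-expectation of the right side is at least
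$$
1+2\theta-2(1+A)^2e^{y}\theta\,\mathbb EH(\xi_v)/z .
$$
Insert this in (9), use $\mathbb E_{\mathbb Q}S_t\ge0$, and average over $t$. Lemma 1 gives $\langle\xi\rangle\le0$ and $\langle H(\xi)\rangle\le\mathcal L/c$. The second hypothesis then yields $\mathcal L\ge\langle S\rangle\ge c\int_0^{v_0}\theta$.

*Part (b).* Take $\vartheta=-6\theta$ and $v_0=\min\{1/2,\,1/(36\lambda\theta^2)\}$. Then $Z\le2e$. We have
$$
(1+\xi_v)(1-6\theta\mathbf 1_v)\le1+\theta+(\xi_v-\theta)^+-6\theta\mathbf 1_v .
$$
The $\mathbb Q$-expectation of the right side is at most $1-2\theta+2e\theta\,\mathbb EH(\xi_v)/z$. Insert this in (9), use $\mathbb E_{\mathbb Q}S_t\le2e\,\mathbb ES_t$, and average over $t$. This gives
$$
(2e-1)\langle S\rangle\ge cv_0(\theta+\langle\xi\rangle)\ge cv_0\theta-\langle S\rangle .
$$
Thus $2e\mathcal L\ge cv_0\theta$, as claimed. ∎

## Appendix B. Proof of Theorem 3

Put $\rho=x_L/x^*$.

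**Step 1. Upper bound.** Use $x_L$ at the levels up to $J=\lceil\log c/\log(1/\rho)\rceil$, and $x_H$ above them. In Lemma 2, $H(\xi_j)=0$ for $j\ge1$. Also $q_0\le\rho^J\le1/c$ and $M\le J+O(1)$. Since $e_j\ge1-j^2/(2c)$, we have $\mathcal Z\ge1-O(J^2/c)$. Hence $\mathcal L\le J+O(1)$.

**Step 2. Returns are rarely predicted to be high.** Let $G$ have density $f$, and consider policies with $\mathcal L=O(\log c)$. Fix $\gamma>0$ with $\gamma(1-\rho)\log(1/\rho)<1$, and fix a small $\varepsilon>0$. Put $n=\gamma\log c$ and $h=n/c$.

At time $t$, let $p_1,p_2,\dots$ be the values of $p_h$ at the ages of the busy units. Call $t$ *good* if $\sum p_i\le(1+\varepsilon)n$ and $\sum p_i^2\le\varepsilon^2n$. We claim that $\langle\mathbf 1\{\text{good}\}\rangle\to1$.

Lemma 4 gives $\langle\sum p_i^2\rangle\le\lambda\int\bar Gp_h^2=o(n)$. By compensation, $\sum p_i$ equals
$$
c\int K_h+n\,\big((K_h/h)*\xi\big)_t
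$$
up to an error with second moment $o(n)$. Here $c\int K_h\le n$, and $K_h/h\to f$ in $L^1$. Since $\xi$ is bounded, it suffices to show that $\langle|f*\xi|\rangle\to0$.

Extend $\bar G$ by zero to the negative half-line. Compensation also gives
$$
\langle|\bar G*\xi|\rangle\le(\langle S\rangle+\sqrt\lambda)/c\to0 .
$$
The Fourier transform of $\bar G$ equals $1$ at zero and $(1-\mathbb Ee^{-i\omega D})/(i\omega)$ at $\omega\ne0$. It never vanishes, because $G$ has a density.

Wiener's Tauberian theorem states that the translates of an integrable function with nowhere-vanishing Fourier transform span a dense subspace of $L^1(\mathbb R)$ (Rudin 1991, Chapter 9). Approximating $f$ by a finite combination of translates of $\bar G$ proves the claim.

**Step 3. Low stock causes rejections.** Call a customer *premium* if $\chi\le(\rho-\varepsilon)x^*$. By maximality of the interval, $H(\rho-\varepsilon-1)>0$. Premium customers are therefore rejected at rate $O(cH(\xi_t))$. The time-averaged probability of such a rejection in $(t,t+h]$ is $O(h\mathcal L)=O(\log^2c/c)$.

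Suppose $t$ is good. Given $\mathcal F_t$, the following events concerning $(t,t+h]$ are independent:

1. At most $2\varepsilon n$ of the units with $p_i>\varepsilon$ return.
2. At most $\rho n$ of the other busy units return.
3. At least $n$ premium customers with $D>h$ arrive.

The first event has probability at least $1/2$ by Markov's inequality. The count in the second is stochastically dominated by a Poisson variable of mean $n(1+\varepsilon)/(1-\varepsilon)$. The count in the third is Poisson with mean $(\rho-\varepsilon+o(1))n$. By Stirling's formula, all three events occur with probability at least
$$
\exp\Big(-n\big[(\rho\log\rho-\rho+1)+(\log\tfrac1\rho-1+\rho)+O(\varepsilon)+o(1)\big]\Big).
$$
The first two terms in the bracket sum to $(1-\rho)\log(1/\rho)$. For small $\varepsilon$, the probability is therefore at least $c^{-1+\varepsilon'}$ for some $\varepsilon'>0$.

If also $S_t<(1-\rho-2\varepsilon)n$, these events force the rejection of a premium customer. Hence
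$$
\langle\mathbf 1\{\text{good},\ S<(1-\rho-2\varepsilon)n\}\rangle=O(c^{-\varepsilon'}\log^2c)\to0 .
$$
By Step 2, $\mathcal L\ge\langle S\rangle\ge(1-o(1))(1-\rho-2\varepsilon)\gamma\log c$. Let $\varepsilon\to0$, and then let $\gamma$ increase to its bound. ∎

## Appendix C. Proof of Proposition 2

Here $D\equiv1$ and $r=\log(1/x^*)$. Theorem 2 gives $r\mathcal L^{\rm SD}\sim|a_1|(2r^2c)^{1/3}$.

**Step 1. A policy obtained by conditioning.** Let $\mathbb P_\lambda$ be the law of a Poisson process $N$ of rate $\lambda$ on $[0,T]$. Let $\mathcal E$ be the event that no interval $(t-1,t]$ contains more than $c$ points. Under $\mathbb P_\lambda(\cdot\mid\mathcal E)$, the intensity is
$$
\lambda x_t,\qquad x_t=\frac{\mathbb P_\lambda(\mathcal E\mid\text{past and a point at }t)}{\mathbb P_\lambda(\mathcal E\mid\text{past})}.
$$
Deleting points preserves $\mathcal E$, so $x_t\le1$. Also $x_t=0$ when all units are busy. Thus $x_t$ is a feasible policy on $[0,T]$. The relative entropy formula for point processes gives
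$$
-\log\mathbb P_\lambda(\mathcal E)=\mathbb E\int_0^T\lambda(x_t\log x_t-x_t+1)\,dt=\lambda T-\mathbb E\int_0^T\lambda g(x_t)\,dt .
$$
Run this policy, admit nobody for one time unit, and repeat. The long-run average reward is
$$
\frac{\lambda T+\log\mathbb P_\lambda(\mathcal E)}{T+1}. \tag{10}
$$

**Step 2. A sufficient condition for $\mathcal E$.** Put $s=(\pi^2c/(3r))^{1/3}$, $\nu=c-s$ and $Y(t)=N(t)-\nu t$. The event $\mathcal E$ holds if $Y(t)-Y(t-1)\le s$ for all $t\in[1,T]$.

Fix an integer $n$, and take $T$ to be a multiple of $n$. Define
$$
\mathcal D=\{z:\tfrac12>z_0>\dots>z_{n-1}>\tfrac12-n\},\qquad z^\circ=(0,-1,\dots,1-n)\in\mathcal D .
$$
For each multiple $m<T$ of $n$, put $z_i(t)=Y(m+i+t)/s-i$ for $0\le i<n$ and $t\in[0,1]$. Suppose $z(t)\in\mathcal D$ for all $m$ and $t$. Then $\mathcal E$ holds: the ordering gives the required inequality within a block, and the two outer bounds give it between consecutive blocks.

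The principal Dirichlet eigenfunction of $-\frac12\Delta$ on $\mathcal D$ is, up to sign, $\det[\sin(k\pi(z_i+n-\frac12)/n)]_{1\le k\le n,\,0\le i<n}$. Its eigenvalue is
$$
E_n=\frac{\pi^2}{2n^2}\sum_{k=1}^nk^2,\qquad\text{and}\qquad \frac{E_n}{n}\to\frac{\pi^2}6 .
$$

**Step 3. The probability of this condition.** Fix $\delta\in(0,1)$, and let $\mathcal D'=z^\circ+(1-\delta)(\mathcal D-z^\circ)$. Its principal eigenvalue is $E'=E_n/(1-\delta)^2$. Choose $\varepsilon>0$ small in terms of $\delta$ and $n$.

Under $\mathbb P_\nu$, the processes $\zeta_i(t)=(Y(m+i+t)-Y(m+i))/s$ are independent of each other and of the past at time $m$. Suppose $|Y(m)|\le\varepsilon s$. We impose two requirements on the block:

- The path $z^\circ+\zeta(t)$ stays in $\mathcal D'$ for $t\in[0,1]$.
- The endpoint $\zeta(1)$ is within $\varepsilon/n$ of $(-Y(m)/s,0,\dots,0)$ in each coordinate.

They imply $|Y(m+i)|\le\varepsilon s$ for $1\le i\le n$. Hence $z(t)\in\mathcal D$, and the construction can continue in the next block.

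We claim that the requirements hold with probability at least $\exp(-(1+o(1))E'\nu/s^2)$, uniformly in $Y(m)$. Stretch time by the factor $\nu/s^2\to\infty$, so that $\zeta$ converges to standard Brownian motion. Brownian motion killed outside $\mathcal D'$ has transition density at least $c_1e^{-E'w}$ at all times $w\ge1$, for endpoints in the cube of half-width $2\varepsilon$ about $z^\circ$.

Cut the stretched interval into pieces with lengths in $[w_0,2w_0]$. Require the path to end each piece in the cube of half-width $\varepsilon$ about $z^\circ$, except that the last piece must end in the target cube. By Donsker's theorem, for large $c$ each piece of length $w$ succeeds with probability at least $c_2e^{-E'w}$. Here $c_2>0$ is independent of $w_0$, the starting point and the target. Multiplying these bounds and letting $w_0\to\infty$ proves the claim.

**Step 4. The loss.** If the requirements hold in every block, then $N(T)\ge\nu T-\varepsilon s$. Changing the rate from $\nu$ to $\lambda$ gives
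$$
\mathbb P_\lambda(\mathcal E)\ge e^{-(\lambda-\nu)T}(\lambda/\nu)^{\nu T-\varepsilon s}\exp\Big(-(1+o(1))\frac{E'\nu}{s^2}\cdot\frac Tn\Big),
$$
where the $o(1)$ term does not depend on $T$. Let $T\to\infty$ in (10). The optimal reward is at least $\lambda g(\nu/\lambda)-(1+o(1))E'c/(ns^2)$. Moreover, $\lambda g(x^*)-\lambda g(\nu/\lambda)\sim rs$. Letting $c\to\infty$, then $\delta\to0$ and $n\to\infty$, we obtain
$$
r\mathcal L^{\rm OPT}\le(1+o(1))\Big(rs+\frac{\pi^2c}{6s^2}\Big)=(1+o(1))\,\frac32\Big(\frac{\pi^2r^2c}3\Big)^{1/3}.
$$
Dividing by $|a_1|(2r^2c)^{1/3}$ completes the proof. ∎

## References

Balseiro SR, Ma W, Zhang W (2023) Dynamic pricing for reusable resources: The power of two prices. arXiv:2308.13822. Published online in *Operations Research*, 2025.

Besbes O, Elmachtoub AN, Sun Y (2019) Static pricing: Universal guarantees for reusable resources. *Proc. ACM Conference on Economics and Computation*, 393–394.

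Bray RL (2026) The lookahead required to bound costs in the overloaded loss network is $\Theta(\log(N)/N)$. arXiv:2601.14538.

Brémaud P (1981) *Point Processes and Queues: Martingale Dynamics* (Springer).

Brumelle SL (1978) A generalization of Erlang's loss system to state dependent arrival and service rates. *Mathematics of Operations Research* 3(1):10–16.

Karlin S, McGregor J (1959) Coincidence probabilities. *Pacific Journal of Mathematics* 9(4):1141–1164.

Kim J, Randhawa RS (2018) The value of dynamic pricing in large queueing systems. *Operations Research* 66(2):409–425.

Lai TL, Robbins H (1985) Asymptotically efficient adaptive allocation rules. *Advances in Applied Mathematics* 6(1):4–22.

Levi R, Radovanović A (2010) Provably near-optimal LP-based policies for revenue management in systems with reusable resources. *Operations Research* 58(2):503–507.

Mogul'skii AA (1974) Small deviations in a space of trajectories. *Theory of Probability and Its Applications* 19(4):726–736.

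Morrison JA (2010) Optimal trunk reservation for an overloaded link. *Operations Research Letters* 38(6):499–501.

Qu T, Varma SM (2026) Efficiency–reward trade-off in queues with dynamic arrivals. arXiv:2602.00351.

Rudin W (1991) *Functional Analysis*, 2nd ed. (McGraw-Hill).

Xie X, Gurvich I, Küçükyavuz S (2025) Dynamic allocation of reusable resources: Logarithmic regret in overloaded networks. *Operations Research*.
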